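\documentclass[12pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\nul}{\text{\o}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ch}{\mathit{Ch}}

\begin{document}
\title{Exact conditions for stable matching\\ with complementary preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Huang proved that a many-to-one market with complementary preferences has a stable matching if the firms' acceptable sets form a balanced matrix. We replace this sufficient condition with an exact one. Call an acceptable set indecomposable if it is not the union of two disjoint acceptable sets of the same firm. A stable matching exists whenever the indecomposable sets form a normal hypergraph, and every hypergraph that is not normal arises from a market with no stable matching. We also give an exact condition that takes into account which firm accepts which set, and an extension to arbitrary preferences. By contrast, it is $\Pi_2^p$-complete to decide whether one given profile of complementary preferences admits a stable matching for all preferences of the workers.
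\end{abstract}

\section{Introduction}

A firm has a \textbf{complementary preference} if it never drops a worker when more workers become available. Markets with such firms may have no stable matching. The main theorem of \cite{H22a} (henceforth H22a) shows that one exists if the firms' acceptable sets form a balanced matrix. That paper also shows that it is enough to check the \emph{primitive} acceptable sets, which are those that lie within one independent subsidiary of a firm.

This condition asks too much in two ways. It forbids harmless odd cycles, and it is imposed on sets that play no role in instability. Consider the following preferences.
\begin{equation}\label{intro}
\begin{aligned}
&f_1:\ \{w_1,w_2,w_3\}\succ\{w_1,w_2\}\succ\{w_2,w_3\}\succ\{w_1,w_3\}\succ\{w_1\}\succ\{w_3\}\succ\emptyset\\
&f_2:\ \{w_1,w_4\}\succ\emptyset\qquad\qquad f_3:\ \{w_3,w_4\}\succ\emptyset
\end{aligned}
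\end{equation}
For $f_1$, workers $w_1$ and $w_3$ are useful alone, and $w_2$ is an assistant who can work with either of them. Every listed set is primitive, and $\{w_1,w_3\},\{w_1,w_4\},\{w_3,w_4\}$ form a triangle, so balancedness fails. However, $\{w_1,w_3\}$ and $\{w_1,w_2,w_3\}$ are disjoint unions of smaller acceptable sets of $f_1$. Without them, only two singletons and a cycle of length four remain.

Our main result, Theorem \ref{thm_main}, shows that such unions can always be ignored. A stable matching exists if the remaining \textbf{indecomposable} acceptable sets form a \textbf{normal} hypergraph, which is a weaker requirement than balancedness. Conversely, every family that is not normal is the family of indecomposable sets of a market with no stable matching. Hence no better condition on this family is possible.

Two further results use information about which firm accepts which set. Theorem \ref{thm_lists} gives an exact condition when every firm has its own list of possible sets. Theorem \ref{thm_any} gives a sufficient condition for arbitrary preferences.

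Theorems \ref{thm_main} and \ref{thm_lists} are exact for families of sets. They do not characterize the individual profiles that guarantee stability. Theorem \ref{thm_hard} shows that this gap cannot be closed by any condition with short certificates, such as a list of efficiently recognizable forbidden configurations, unless $\mathrm{NP}=\mathrm{coNP}$.

\subsection{Related literature}

H22a builds on the continuum markets of \cite{CKK19} and on the total unimodularity condition of \cite{H23a}. Later, \citet[Proposition 1]{H22b} proved existence for arbitrary preferences when the firm-worker hypergraph has no odd cycles of a certain kind. Theorem \ref{thm_any} contains that result. \cite{H23b} and \cite{IRSG26} give conditions that also involve the workers' preferences, which we leave unrestricted.

Normal hypergraphs are due to \cite{L72}, and their connection with stability is known. \cite{BG96} proved that clique-acyclic orientations of perfect graphs have kernels; see also \cite{AH98}. \cite{BGV97} proved that a family of coalitions guarantees a nonempty core exactly when it is normal. These results essentially settle the case in which each firm has one acceptable set, and our necessity proof adapts the standard obstructions from that case. Combined with the firm decompositions of H22a, they also give existence when all \emph{primitive} acceptable sets form a normal hypergraph. We claim no novelty for that step. It does not cover (\ref{intro}), whose primitive sets are not normal, and it does not give Theorem \ref{thm_lists}.

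Our existence proofs use artificial prices instead. The idea of deriving existence without transferable utility from existence with transferable utility appears in \cite{KW82} and \cite{BJKT23}. The rounding of a convexified equilibrium is in the spirit of \cite{DKM01}. The proofs give no efficient algorithm. \cite{C26} shows that finding a stable matching is PPAD-complete already in unimodular hypergraphs.

Section \ref{sec_model} sets up the model, Section \ref{sec_result} states the results, and Section \ref{sec_app} applies them to technology trees. The Appendix contains the proofs.

\section{Model}\label{sec_model}

The model is that of H22a. There are finite sets $F$ of firms and $W$ of workers. Worker $w$ has a strict order $\succ_w$ on $F\cup\{\nul\}$, where $\nul$ stands for unemployment. Firm $f$ has a strict order $\succ_f$ on $2^W$, and $\Ch_f(X)$ denotes its best subset of $X$. A nonempty set $S$ is \textbf{acceptable} to $f$ if $\Ch_f(S)=S$. Let $\A_f$ be the family of these sets, and let $\A_f^0=\A_f\cup\{\emptyset\}$. We always have $\Ch_f(X)\in\A_f^0$.

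A \textbf{matching} $\mu$ assigns each worker $w$ to some $\mu(w)\in F\cup\{\nul\}$. We write $\mu(f)$ for the set of workers assigned to $f$.

\begin{definition}
A matching $\mu$ is \textbf{stable} if $\mu(w)\succeq_w\nul$ for all $w$, and there are no $f\in F$ and $S\subseteq W$ such that $S\succ_f\mu(f)$ and $f\succeq_w\mu(w)$ for all $w\in S$.
\end{definition}

Call $w$ \textbf{available} to $f$ if $f\succeq_w\mu(w)$. The second requirement says that each firm employs exactly its choice from the workers available to it.

\begin{definition}
Firm $f$ has a \textbf{complementary} preference if $X\subseteq X'$ implies $\Ch_f(X)\subseteq\Ch_f(X')$.
\end{definition}

For such a firm, every acceptable $S\subseteq X$ satisfies $S=\Ch_f(S)\subseteq\Ch_f(X)$. Thus $\A_f$ is closed under unions, and $\Ch_f(X)$ is the union of the acceptable subsets of $X$. Conversely, every union-closed family of nonempty sets equals $\A_f$ for some complementary preference: rank its members by size, and put all other nonempty sets below $\emptyset$.

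\begin{definition}
Let $S$ be acceptable to a firm with a complementary preference.
\begin{description}
\item[(i)] $S$ is a \textbf{team} if it is not a union of smaller acceptable sets of the firm.
\item[(ii)] $S$ is \textbf{indecomposable} if it is not the union of two disjoint acceptable sets of the firm.
\item[(iii)] $S$ is \textbf{connected} if it cannot be split into two nonempty parts so that each of the firm's teams inside $S$ lies in one part.
\end{description}
\end{definition}

The acceptable sets are exactly the unions of teams, so a firm can be described by its teams. We check in Section \ref{sec_prelim} that
\begin{equation}\label{chain}
\text{team}\ \Rightarrow\ \text{indecomposable}\ \Rightarrow\ \text{connected}\ \Rightarrow\ \text{primitive in the sense of H22a}.
\end{equation}
For $f_1$ in (\ref{intro}), the set $\{w_1,w_2,w_3\}$ is connected but decomposable, and $\{w_1,w_3\}$ is primitive but not connected.

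\section{Results}\label{sec_result}

\subsection{Existence theorem}

Families of sets may contain repeated members. The intersection graph of a family has a vertex for each member, and joins two members if they intersect. An \emph{odd hole} is an induced cycle of odd length at least five. An \emph{odd antihole} is an induced complement of such a cycle.

\begin{definition}
A finite family of nonempty sets is \textbf{normal} if
\begin{description}
\item[(i)] any pairwise intersecting members have a common element, and
\item[(ii)] its intersection graph has no odd hole and no odd antihole.
\end{description}
\end{definition}

By the strong perfect graph theorem \citep{CRST06}, condition (ii) says that the intersection graph is perfect, so this is the notion of \cite{L72}. Subfamilies of a normal family are normal. Normality can be tested in polynomial time \citep{BD75,CCLSV05}.

\begin{theorem}\label{thm_main}
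\begin{description}
\item[(a)] If firms have complementary preferences and their indecomposable acceptable sets form a normal family, then a stable matching exists.
\item[(b)] Every family of nonempty sets of workers that is not normal is the family of indecomposable acceptable sets of some market that has complementary preferences and no stable matching.
\end{description}
\end{theorem}

\subsection{Relation to balancedness}

A family whose incidence matrix is balanced is normal \citep[Chapter 5]{B89}. By (\ref{chain}), Theorem \ref{thm_main} therefore implies Theorems 1 and 2 of H22a. It improves on them in both respects mentioned in the Introduction. Profile (\ref{intro}) shows the gain from discarding decomposable sets. The family $\{w_1,w_2,w_4\},\{w_2,w_3,w_4\},\{w_1,w_3,w_4\}$ shows the gain from normality: it is normal but not balanced.

One might hope to discard all unions and to test only the teams. This fails even under total unimodularity.

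\begin{example}\label{ex_teams}
Consider the following market. All firms listed for a worker are preferred to $\nul$.
\begin{equation*}
\begin{aligned}
&f_1:\{w_1,w_2\}\succ\emptyset &\quad& w_1: f_2\succ f_4\succ f_1\\
&f_2:\{w_1,w_2,w_3\}\succ\emptyset && w_2: f_1\succ f_5\succ f_2\\
&f_3:\{w_3,w_4\}\succ\emptyset && w_3: f_5\succ f_2\succ f_3\\
&f_4:\{w_1,w_5\}\succ\emptyset && w_4: f_3\succ f_5\\
&f_5:\{w_2,w_3,w_4,w_5\}\succ\{w_2,w_3,w_4\}\succ\{w_4,w_5\}\succ\emptyset && w_5: f_5\succ f_4
\end{aligned}
\end{equation*}
Every acceptable set except $\{w_2,w_3,w_4,w_5\}$ is a team. The six teams form a totally unimodular, hence balanced, matrix.\footnote{By Ghouila-Houri's criterion \citep[Theorem 19.3]{S86}, it suffices to sign every set of workers so that the signs within each team sum to $0$ or $\pm1$. If the set contains $w_1$ and $w_4$, give these two $+$ and the others $-$. Otherwise the teams restrict to intervals of $w_2,w_3,w_4,w_5$ or of $w_5,w_1,w_2,w_3$, and alternating signs work.}

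Suppose there is a stable matching. If $f_3$ hires, then $f_2$ and $f_5$ do not, so $f_4$ hires $\{w_1,w_5\}$. Then $w_2$ is unemployed and $f_2$ blocks. Hence $f_3$ does not hire, so $f_5$ employs $w_4$ and $w_5$. If $f_1$ hires, then $w_3$ is unemployed and $f_3$ blocks. If $f_1$ does not hire, then $f_5$ employs $w_2,\dots,w_5$. Then $w_1$ is unemployed and $f_1$ blocks. So no stable matching exists.
\end{example}

\subsection{Sketch of the proof}

H22a gives each acceptable set its own firm and then rounds a stable fractional matching. Each union of teams thereby becomes a column of the matrix, which is why unions have to be tested. We keep firms whole and proceed in three steps.

First, each worker receives an aspiration level. A firm pays nothing for her if it meets that level, and it pays a steeply rising price otherwise. Firms maximize an artificial valuation minus these prices. Kakutani's theorem gives aspiration levels at which lotteries over optimal sets clear the market.

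Second, we show that any market-clearing choice of optimal sets \emph{without} lotteries is a stable matching. A blocking firm would only add workers whose price is zero, so its profit would rise.

Third, we remove the lotteries. Under complementarity, the valuation can be taken to be the number of employees. Profit is then additive over disjoint sets. We may therefore cut the optimal sets into indecomposable pieces, use normality to rearrange the pieces into packings, and reassemble them, with no loss of profit. Other valuations give Theorems \ref{thm_lists} and \ref{thm_any}.

\subsection{Firm-specific lists}

Theorem \ref{thm_main} pools the sets of all firms. Suppose instead that each firm $f$ comes with a list $\mathcal L_f$ of nonempty sets of workers. A \textbf{selection} is a family obtained by taking from each list some pairwise disjoint sets, possibly none.

\begin{theorem}\label{thm_lists}
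The following statements about the lists $(\mathcal L_f)_{f\in F}$ are equivalent.
\begin{description}
\item[(i)] Every selection is normal.
\item[(ii)] A stable matching exists in every market in which each firm $f$ has a complementary preference whose connected acceptable sets belong to $\mathcal L_f$.
\end{description}
\end{theorem}

Thus overlaps among the sets of a single firm never need to be examined. For instance, with two firms every selection has a bipartite intersection graph and is normal, whatever the lists are. Such markets need not satisfy Theorem \ref{thm_main}(a). In the other direction, (\ref{intro}) has the selection $\{w_1,w_2,w_3\},\{w_1,w_4\},\{w_3,w_4\}$, which is not normal.

The two theorems cannot be merged by writing ``indecomposable'' for ``connected'' in Theorem \ref{thm_lists}.

\begin{example}\label{ex_merge}
There are workers $a_i,b_i,c_i$ for $i\in\mathbb Z_4$, and three firms with the following teams for each $i$.
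\begin{equation*}
f:\ \{a_i\},\{a_i,b_{i+2}\},\{a_i,b_{i+2},b_{i-1}\}\qquad g:\ \{b_i\},\{b_i,c_i\}\qquad h:\ \{c_i\},\{c_i,a_i\}
\end{equation*}
The teams are the only indecomposable sets. For $f$, write an acceptable set as a union with one team for each $a_i$ in it. Any overlap can be removed, without changing the union, by deleting $b_{i-1}$ from a team of size three.

Take a selection of teams. A cycle in its intersection graph consists of $k\le4$ paths of length three. Each path leads from a team of $f$ containing some $b_j$, through $\{b_j,c_j\}$ and $\{c_j,a_j\}$, to the team of $f$ containing $a_j$. Each team of $f$ contains only one $a$-worker, so the paths all run in the same direction, and each changes the index of $a$ by $2$ or $-1$. An odd cycle would have $k=3$, with changes $-1,-1,2$ in cyclic order. It would contain the teams of size three of both $a_i$ and $a_{i-1}$ for some $i$, but these share $b_{i+2}$. So every selection has a bipartite intersection graph and is normal.

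Let $a_i$ rank $h\succ f\succ\nul$, let $b_i$ rank $f\succ g\succ\nul$, and let $c_i$ rank $g\succ h\succ\nul$. In a stable matching, $f$ employs $b_i$ exactly when it employs $a_{i+1}$ or $a_{i+2}$. In that case $h$ employs $c_i$ and $a_i$. Otherwise $g$ employs $b_i$ and $c_i$, and $f$ employs $a_i$. So $f$ employs $a_i$ if and only if it employs neither $a_{i+1}$ nor $a_{i+2}$. This forces $f$ to employ exactly one $a$-worker, say $a_i$, and then the rule fails for $a_{i+1}$. No stable matching exists.
\end{example}

\subsection{Additive and arbitrary preferences}

Now let firms' preferences be arbitrary. Call $\mathcal C\subseteq\A_f$ a \textbf{chain} of $f$ if $\Ch_f(\bigcup\mathcal B)\in\mathcal B$ for every nonempty $\mathcal B\subseteq\mathcal C$.

\begin{theorem}\label{thm_any}
Suppose that for every choice of one chain $\mathcal C_f$ for each firm, the family $\{\{f\}\cup S: f\in F,\ S\in\mathcal C_f\}$ is normal. Then a stable matching exists.
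\end{theorem}

\citet[Proposition 1]{H22b} excludes those nontrivial odd cycles of the firm-worker hypergraph in which any two sets $S,S'$ of the same firm $f$ satisfy $\Ch_f(S\cup S')\in\{S,S'\}$. Under that hypothesis the families in Theorem \ref{thm_any} are balanced. So Theorem \ref{thm_any} contains that proposition, and with it Theorem 5 of H22a.

It also contains Theorem 3 of H22a, on \textbf{additive} preferences, for which the union of two disjoint acceptable sets is acceptable. Any two members of a chain of an additive firm must intersect. Adding the firms to the sets therefore does not change the intersection graph, and normality of $\bigcup_f\A_f$ implies the hypothesis of Theorem \ref{thm_any}.

For complementary preferences, Theorem \ref{thm_lists} is at least as strong as Theorem \ref{thm_any}. In this case a chain is a family of acceptable sets ordered by inclusion. If some selection of connected sets is not normal, Lemma \ref{lem_nec} below gives a market with no stable matching whose chains are chains of the original market. The hypothesis of Theorem \ref{thm_any} must then fail.

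\subsection{Individual profiles}

Call a profile of firms' preferences \textbf{solvable} if it admits a stable matching for all preferences of the workers. The ideal result would characterize the solvable complementary profiles one by one.

\begin{theorem}\label{thm_hard}
Deciding whether a profile of complementary preferences is solvable is $\Pi_2^p$-complete in each of the following cases.
\begin{description}
\item[(a)] All acceptable sets are listed, and those of each firm involve at most $24$ workers in total.
\item[(b)] There are three firms, they are given by their teams, and every team has at most two workers.
\end{description}
\end{theorem}

A $\Pi_2^p$-complete problem lies in neither NP nor coNP unless these two classes coincide. So, under that standard assumption, no condition whose truth or failure always has a short certificate is equivalent to solvability. The conditions of Theorems \ref{thm_main} and \ref{thm_lists} are of this kind when the acceptable sets are listed.

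Part (b) is tight in both parameters. Profiles with two firms are solvable by Theorem \ref{thm_lists}, and profiles whose teams are singletons are solvable by Theorem \ref{thm_main}.

\section{Application}\label{sec_app}

A \textbf{technology tree} is a rooted tree with a set $W^v$ of workers at each vertex $v$. The set at the root is empty, and the sets grow strictly along the edges. A worker \emph{engages} in the upgrade from $v$ to its child $v'$ if she belongs to $W^{v'}\setminus W^v$.

H22a obtains existence under two restrictions on each worker. Her upgrades must all leave the same vertex, and they must be consecutive in a given order of the upgrades at that vertex. The second restriction turns out to be unnecessary away from the root, and at the root it can be replaced by an exact condition.

\begin{theorem}\label{thm_tree}
Suppose that the upgrades in which each worker engages all leave the same vertex. The following statements are equivalent.
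\begin{description}
\item[(i)] The sets $W^v$ at the children of the root form a normal family.
\item[(ii)] A stable matching exists in every market with complementary preferences whose indecomposable acceptable sets all come from the tree.
\end{description}
\end{theorem}

For example, (i) holds whenever the root has at most two children, however the workers are shared among later upgrades from a common vertex.

\section{Appendix}

\subsection{Preliminaries}\label{sec_prelim}

We first verify (\ref{chain}). Teams are clearly indecomposable. If an acceptable set has a split that respects its teams, then both parts are unions of teams, so the set is decomposable.

H22a calls an acceptable set primitive if its workers are connected in the complementarity graph of the firm. This graph joins two workers if making one of them available can cause the firm to start choosing the other. A team $E$ has a member $w$ who lies in no smaller acceptable subset of $E$. For every other $w'\in E$, we have $w\notin\Ch_f(E\setminus\{w'\})$ and $w\in\Ch_f(E)$. So every team, and hence every connected set, is connected in that graph.

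The \textbf{components} of an acceptable set $S$ are the connected components of the hypergraph formed by the teams inside $S$. They are connected acceptable sets that partition $S$, and every connected acceptable subset of $S$ lies in one of them. The union of two intersecting connected sets is connected.

A \emph{packing} of a family is a subfamily of pairwise disjoint members. A \emph{fractional packing} gives the members nonnegative weights whose total at each element is at most one. We use the following known result \citep{L72,Ch75}.

\begin{fact}\label{fact}
Every fractional packing of a normal family is a convex combination of indicator vectors of packings.
\end{fact}

\begin{lemma}\label{lem_nested}
A family is normal if each of its subfamilies in which no member is contained in another is normal. In particular, repeating members preserves normality.
\end{lemma}

\begin{proof}
Given pairwise intersecting members, keep one copy of each minimal one. These have a common element, and it lies in all the given members. Next, if $E\subseteq E'$, then every member that meets $E$ also meets $E'$. In an odd hole or antihole, no closed neighbourhood contains another. So a hole or antihole of this kind has no member contained in another.
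\end{proof}

\subsection{Prices and rounding}

In this subsection preferences are arbitrary. A \textbf{valuation} for $f$ is a function $v_f:\A_f^0\to\mathbb R$ with $v_f(\emptyset)=0$ such that
\begin{equation}\label{val}
v_f(\Ch_f(X))>v_f(S)\quad\text{whenever } S\in\A_f^0,\ S\subseteq X,\ S\ne\Ch_f(X).
\end{equation}
Fix a valuation for each firm, and a number $M>0$ larger than all their values.

For each worker $w$, number the firms that she prefers to $\nul$ as $r_w(f)=1,2,\dots$, from worst to best. Put $r_w(\nul)=0$, and put $r_w(f)=-1$ for the other firms. For aspiration levels $u\in[0,|F|+1]^W$, define prices and profits by
\[
p_{f,w}=M\max\{0,\,u_w-r_w(f)\},\qquad \pi_f(S)=v_f(S)-\sum_{w\in S}p_{f,w}.
\]
Let $\pi_f^*\ge0$ be the maximum of $\pi_f$ on $\A_f^0$, and let $D_f(u)$ be the set of maximizers. A set in $D_f(u)$ costs less than $M$, so
\begin{equation}\label{level}
w\in S\in D_f(u)\quad\Longrightarrow\quad u_w<r_w(f)+1.
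\end{equation}

\begin{lemma}\label{lem_eq}
There are levels $u$ and probability distributions $\lambda_f$ on $D_f(u)$ such that each worker's load $\ell_w=\sum_f\sum_{S\ni w}\lambda_f(S)$ is at most one, with equality if $u_w>0$.
\end{lemma}

\begin{proof}
Consider pairs $(u,\lambda)$, where $u$ is in the box and each $\lambda_f$ is a distribution on $\A_f^0$. Map $(u,\lambda)$ to the set of pairs $(u',\lambda')$ such that $u'$ maximizes $\sum_wu'_w(\ell_w(\lambda)-1)$ over the box and each $\lambda'_f$ is supported on $D_f(u)$. This correspondence has nonempty convex values and a closed graph. By Kakutani's theorem it has a fixed point.

At a fixed point, $\ell_w<1$ implies $u_w=0$. If $\ell_w>1$, then $u_w=|F|+1$, and (\ref{level}) gives $\ell_w=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem_stable}
Suppose that the sets $S_f\in D_f(u)$ are pairwise disjoint and cover every worker with $u_w>0$. Then the matching $\mu(f)=S_f$ is stable.
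\end{lemma}

\begin{proof}
Every worker satisfies $0\le u_w<r_w(\mu(w))+1$. This follows from (\ref{level}) if she is employed, and from $u_w=0$ if she is not. In particular $\mu(w)\succeq_w\nul$.

Let $X\supseteq S_f$ be the set of workers available to $f$. If $w\in X\setminus S_f$, then $f\succ_w\mu(w)$. Hence $r_w(f)\ge r_w(\mu(w))+1>u_w$, and $p_{f,w}=0$. Prices are nonnegative, so $\Ch_f(X)$ costs no more than $S_f$. If $\Ch_f(X)\ne S_f$, then (\ref{val}) gives $\pi_f(\Ch_f(X))>\pi_f(S_f)$, which contradicts $S_f\in D_f(u)$.
\end{proof}

Fix $u$ and $\lambda$ as in Lemma \ref{lem_eq}, and write $D_f=D_f(u)$. A \emph{piece} for $f$ is an acceptable set of $f$, possibly together with the element $f$ itself. The profit of a piece is the profit of its set of workers.

\begin{lemma}\label{lem_round}
Suppose that each firm has a family $\mathcal P_f$ of pieces with the following properties.
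\begin{description}
\item[(a)] Every nonempty $S\in D_f$ is the set of workers of some pairwise disjoint pieces in $\mathcal P_f$ whose profits sum to $\pi_f(S)$.
\item[(b)] The workers of any pairwise disjoint pieces in $\mathcal P_f$ form a set in $\A_f^0$ whose profit is at least the sum of the profits of those pieces.
\end{description}
If the families $\mathcal P_f$ together form a normal family, then a stable matching exists.
\end{lemma}

\begin{proof}
Fix a decomposition as in (a) for each nonempty $S\in D_f$. Let $y_{f,P}$ be the total $\lambda_f$-probability of the sets whose decomposition uses $P$. The total weight is $\ell_w\le1$ at a worker $w$, and it is at most one at a firm. By Fact \ref{fact}, there is a random packing that contains each $P\in\mathcal P_f$ with probability $y_{f,P}$.

Let $S_f$ be the set of workers in the pieces of $f$ in this packing. By (b) and then (a),
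\[
\mathbb E\,\pi_f(S_f)\ \ge\ \sum_{P}y_{f,P}\,\pi_f(P)\ =\ \sum_S\lambda_f(S)\pi_f(S)\ =\ \pi_f^*.
\]
Since $\pi_f(S_f)\le\pi_f^*$ always, we have $S_f\in D_f$ with probability one. A worker with $u_w>0$ is covered with probability $\ell_w=1$. So Lemma \ref{lem_stable} applies to any packing of positive probability.
\end{proof}

\subsection{Proofs of existence}

\begin{proof}[Proof of Theorem \ref{thm_main}(a)]
Put $v_f(S)=|S|$. This is a valuation because $\Ch_f(X)$ contains every acceptable subset of $X$. Let $\mathcal P_f$ consist of the indecomposable acceptable sets of $f$.

By induction on size, every acceptable set is a disjoint union of indecomposable ones. Unions of acceptable sets are acceptable, and $\pi_f$ is additive over disjoint sets. So (a) and (b) of Lemma \ref{lem_round} hold. A set may belong to several firms, but by Lemma \ref{lem_nested} the pooled family is still normal.
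\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem \ref{thm_lists}]
Put $\varphi(C)=(2|W|+1)^{|C|}$. Then
\begin{equation}\label{phi}
\varphi(C)>\varphi(C_1)+\dots+\varphi(C_k)\quad\text{if } k\le2|W| \text{ and each } C_i\subsetneq C.
\end{equation}
Let $v_f(S)$ be the sum of $\varphi$ over the components of $S$. If $S\subsetneq T$ are in $\A_f^0$, then each component of $S$ lies in a component of $T$, and (\ref{phi}) gives $v_f(S)<v_f(T)$. So $v_f$ is a valuation.

Let $\mathcal P_f$ consist of all components of sets in $D_f$. Property (a) of Lemma \ref{lem_round} is immediate. Now take any pairwise disjoint connected sets. Each lies in one component of their union, so by (\ref{phi}) the profit of the union is at least the sum of their profits. This gives property (b).

We claim that any two members of $\mathcal P_f$ are disjoint or nested. Let $C$ and $C'$ be intersecting components of $S\in D_f$ and $T\in D_f$, respectively. Let $U$ be the union of those components of $S$ and of $T$ that can be reached from $C$ by a sequence of intersecting components. Then $U$ is a connected acceptable set. If $U$ is a component of $S$ or of $T$, then it equals $C$ or $C'$, and the claim holds.

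Otherwise $U$ is made up of at most $2|W|$ components, all of them proper subsets of $U$. By (\ref{phi}) and the nonnegativity of prices,
\[
\pi_f(U)>\pi_f(S\cap U)+\pi_f(T\cap U).
\]
Moreover, $\pi_f(T\cap U)=\pi_f(T)-\pi_f(T\setminus U)\ge0$, because $T$ is optimal. The set $S\cup U$ is the disjoint union of $U$ and the components of $S$ outside $U$. Therefore
\[
\pi_f(S\cup U)\ge\pi_f(U)+\pi_f(S\setminus U)>\pi_f(S),
\]
a contradiction. The claim follows.

By the claim, any subfamily of the pooled family in which no member is contained in another is a selection, and so it is normal. Lemmas \ref{lem_nested} and \ref{lem_round} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_any}]
List the $n$ acceptable sets of $f$ from worst to best, and give the $i$-th set the value $(n+1)^i$. This defines a valuation.

We claim that $\mathcal C_f=D_f\setminus\{\emptyset\}$ is a chain. Let $\mathcal B\subseteq\mathcal C_f$ be nonempty, and put $T=\Ch_f(\bigcup\mathcal B)$. If $T\notin\mathcal B$, then $f$ prefers $T$ to every member of $\mathcal B$, so $v_f(T)>\sum_{S\in\mathcal B}v_f(S)$. Also, $T$ costs no more than the members of $\mathcal B$ together. Hence $\pi_f(T)>|\mathcal B|\pi_f^*\ge\pi_f^*$, which is impossible.

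Take $\mathcal P_f=\{\{f\}\cup S:S\in\mathcal C_f\}$. No two of these pieces are disjoint, so (a) and (b) of Lemma \ref{lem_round} hold trivially. The pooled family is normal by hypothesis.
\end{proof}

\subsection{Proofs of necessity}

\begin{lemma}\label{lem_nec}
Suppose that a selection is not normal. Then there is a market with complementary preferences and no stable matching in which the connected acceptable sets of each firm are among the sets selected from its list.
\end{lemma}

\begin{proof}
The selection contains members $E_i$, $i\in\mathbb Z_k$, in one of three configurations.
\begin{enumerate}
\item They intersect pairwise but have no common worker. Put $\sigma(i)=i+1$.
\item $k\ge5$ is odd, and distinct $E_i,E_j$ intersect exactly when $j=i\pm1$. Put $\sigma(i)=i+1$.
\item $k\ge5$ is odd, and distinct $E_i,E_j$ are disjoint exactly when $j=i\pm1$. Put $\sigma(i)=i+2$.
\end{enumerate}
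Let the teams of each firm be those $E_i$ that were selected from its list. They are pairwise disjoint, so they are also its only connected sets.

In each case $\sigma$ is a single $k$-cycle, and no worker lies in all the $E_i$. Each worker can therefore order the sets containing her so that $E_{\sigma(i)}$ is above $E_i$ whenever she lies in both. These sets belong to different firms. Let her rank those firms accordingly, and let her prefer all firms to $\nul$.

A stable matching would employ exactly the workers of some packing $\mathcal M$ of the $E_i$. There is an index $i$ such that $E_{\sigma(i)}$ is not in $\mathcal M$ and meets no member of $\mathcal M$ other than possibly $E_i$. This is trivial if $\mathcal M$ is empty. Otherwise:
\begin{itemize}
\item In case 1, we have $\mathcal M=\{E_i\}$ for some $i$.
\item In case 2, since $k$ is odd, some consecutive sets $E_{i+1},E_{i+2}$ are both missing from $\mathcal M$.
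\item In case 3, $\mathcal M$ is $\{E_i\}$ or $\{E_i,E_{i+1}\}$ for some $i$.
\end{itemize}
All workers in $E_{\sigma(i)}$ prefer its firm $f$ to their current position. So $f$ blocks with $\mu(f)\cup E_{\sigma(i)}$.
\end{proof}

Lemma \ref{lem_nec} proves (ii)$\Rightarrow$(i) in Theorem \ref{thm_lists}. For Theorem \ref{thm_main}(b), give each member of the family its own firm and apply the lemma. Each firm that is left without a team then gets its set back and is ranked below $\nul$ by all workers. This does not create a stable matching.

\subsection{Proof of Theorem \ref{thm_hard}}

The stability of a given matching can be checked in polynomial time, so the problem is in $\Pi_2^p$. For hardness, we encode a quantified formula in an auxiliary digraph and build the markets from it.

A \emph{kernel} of a digraph is an independent set $K$ such that every vertex outside $K$ has an arc into $K$. A \emph{semikernel} is an independent set $S$ such that the head of every arc leaving $S$ has an arc into $S$. If every nonempty induced subdigraph has a nonempty semikernel, then every induced subdigraph has a kernel \citep{N71}. Indeed, delete a semikernel $S$ and all vertices with an arc into $S$, and add to $S$ a kernel of the rest, which exists by induction.

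\medskip
\textbf{The digraph.} Deciding whether $\forall x\,\exists y\,\psi(x,y)$ holds, for a 3-CNF formula $\psi$, is $\Pi_2^p$-complete \citep{St76,W76}. Discard unused variables. Replace the occurrences of each variable $z$ by new existential variables $z_1,\dots,z_k$, and add clauses expressing $z\to z_1\to\dots\to z_k\to z$.

Form groups $G_j$, $j\in\mathbb Z_m$, of \emph{items}. Each clause gives a group with one item for each of its literals. Each universal variable gives a group with two items, one for each of its literals. Every literal is carried by at most two items.

Place the items at positions $8,16,\dots,8q$. The two items of a universal group share a position, and all other items have their own. Let $L=8q+7$, and put one further vertex at each unused position in $\{1,\dots,L\}$. The digraph $D$ has a one-way arc from every vertex at position $p$ to every vertex at position $p+1$, modulo $L$. It has arcs in both directions between
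\begin{enumerate}
\item vertices whose positions differ by $2$ or $3$ modulo $L$;
\item vertices at positions $4i$ and $4i+4$, for $1\le i\le2q$;
\item items that carry opposite literals;
\item the vertex at position $p+1$ and every item of $G_{j+1}$, whenever an item of $G_j$ is at position $p$.
\end{enumerate}
These rules never join consecutive positions. Every vertex has between $1$ and $12$ entering arcs, and between $1$ and $12$ leaving arcs.

\begin{lemma}\label{lem_digraph}
The formula is true if and only if $D[X]$ has a kernel for every set $X$ of vertices.
\end{lemma}

\begin{proof}
Suppose the formula is true, and let $X$ be nonempty. If $X$ misses some position, then some $v\in X$ has no one-way arc leaving it in $D[X]$, and $\{v\}$ is a semikernel.

Otherwise, pick an item of $X$ from each universal group. This defines $x$. Choose $y$ so that $\psi(x,y)$ holds, and pick a true item from each clause. The picked items lie in $X$ and are independent. The head of the one-way arc leaving the item picked in $G_j$ has an arc to the item picked in $G_{j+1}$. So the picked items form a semikernel. Hence every $D[X]$ has a kernel.

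Now suppose that $\psi(x,\cdot)$ is unsatisfiable for some $x$. Obtain $X$ by deleting the false item of each universal group, and identify the vertices of $X$ with their positions. Suppose that $D[X]$ has a kernel $K$. For each $p\in K$, the next vertex is not in $K$, so it has an arc to some $n(p)\in K$. The map $n$ has a cycle. Since $K$ is independent, each step of the cycle is of one of four types, where residues are taken modulo $4$.
\begin{description}
\item[(A)] $n(p)=p+4\le L$. The residue is unchanged, and by rule 2 it is not $0$.
\item[(B)] $n(p)=p+4-L$ with $p\ge L-3$. The residue rises by one. There is at most one such step, because the last four positions are pairwise adjacent.
\item[(C)] Position $p+1$ is a multiple of $4$, and the arc comes from rule 2, 3 or 4. The residue changes from $3$ to $0$ or $1$.
\item[(D)] $p$ is an item of some $G_j$, and $n(p)$ is an item of $G_{j+1}$. The residue stays $0$.
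\end{description}
Suppose a step of type (B) takes residue $r$ to $r+1$. The other steps must lead back from $r+1$ to $r$, which needs a step of type (C). This requires both $r+1\equiv3$ and $r\in\{0,1\}$, which is impossible. So there is no step of type (B). There is then no step of type (C) either, since the cycle could not return to residue $3$.

The residue is thus constant. Steps of type (A) alone cannot close a cycle, so the residue is $0$ and all steps are of type (D). Hence $K$ contains an item from every group, and no two of these items carry opposite literals. They give an assignment that extends $x$ and satisfies $\psi$, a contradiction.
\end{proof}

It remains to construct, for each part of the theorem, a profile that is solvable if and only if every $D[X]$ has a kernel.

\medskip
\textbf{Part (a).} Take a firm for each vertex and a worker for each arc. Let $O_v$ be the set of arcs leaving $v$, and let $T_v\supsetneq O_v$ be the set of all arcs at $v$. The acceptable sets of firm $v$ are $T_v$ and the nonempty subsets of $O_v$.

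Suppose that every $D[X]$ has a kernel, and fix the workers' preferences. Call $v$ \emph{live} if every worker in $T_v$ prefers $v$ to $\nul$ and every arc $(t,v)$ prefers $v$ to $t$. Let $K$ be a kernel of the subdigraph induced by the live vertices. Assign $T_v$ to each $v\in K$. Assign each remaining arc to its tail if she prefers it to $\nul$, and leave her unemployed otherwise.

Firms in $K$ have their best set. A firm $v\notin K$ employs exactly the members of $O_v$ who are available to it, so we only need to find an unavailable worker in $T_v$. If $v$ is live, it has an arc into $K$, and that worker is unavailable. If some worker in $T_v$ prefers $\nul$ to $v$, she is unavailable. In the remaining case some arc $(t,v)$ has $t\succ v\succ\nul$, and she is employed by $t$. So the matching is stable.

Conversely, fix $X$. Let each arc $(t,v)$ rank $v\succ t\succ\nul$ if $v\in X$, and $t\succ v\succ\nul$ otherwise. In a stable matching, let $K$ be the set of firms $v$ that employ $T_v$. If $v\notin X$, the arcs entering $v$ are employed by their tails, so $K\subseteq X$. If $v\in X$, the arcs entering $v$ are available to it, and an arc $(v,t)$ is unavailable exactly when $t\in K$. So $K$ is a kernel of $D[X]$.

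\medskip
\textbf{Part (b).} Take workers $a_v,b_v,c_v$ for each vertex $v$. Firm $f$ has the teams $\{a_v\}$, and a team $\{a_t,b_v\}$ for each arc $(v,t)$. Firm $g$ has the teams $\{b_v\},\{b_v,c_v\}$. Firm $h$ has the teams $\{c_v\},\{c_v,a_v\}$.

Each worker has a \emph{base} firm, which accepts her alone. She also has a \emph{rival} firm, which wants her exactly when it employs her partner in one of its teams. A matching is stable if and only if each worker gets her favourite among $\nul$, her base firm and, if it wants her, her rival firm.

If she ranks $\text{rival}\succ\text{base}\succ\nul$, she is at her base firm exactly when the rival does not want her. Under any other ranking, whether she is at her base firm does not depend on the rival. Let $z_v\in\{0,1\}$ indicate that $a_v$ is at $f$. Composing these rules for $b_v$, $c_v$ and $a_v$, we see that stable matchings correspond to the solutions of a system with one equation for each $v$. That equation is either
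\begin{equation}\label{nor}
z_v=1-\max\{z_t:(v,t)\text{ is an arc}\}
\end{equation}
or one that fixes $z_v$ to a constant.

Suppose that every $D[X]$ has a kernel. Let $V_1$ be the set of vertices fixed to $1$. Let $X$ be the set of vertices that have equation (\ref{nor}) and no arc into $V_1$. If $K$ is a kernel of $D[X]$, then the indicator of $V_1\cup K$ solves the system.

Conversely, fix $X$. Let every worker rank $\text{rival}\succ\text{base}\succ\nul$, except that $c_v$ ranks $h\succ g\succ\nul$ for $v\notin X$. Then $z_v=0$ outside $X$, and (\ref{nor}) holds on $X$. Every solution is the indicator of a kernel of $D[X]$. \qed

\subsection{Proof of Theorem \ref{thm_tree}}

Theorem \ref{thm_main}(b) gives (ii)$\Rightarrow$(i). Assume (i). For each vertex $v$ other than the root, let $b(v)$ be the child of the root on the path to $v$. Then $\emptyset\ne W^{b(v)}\subseteq W^v$.

Suppose that $b(v)\ne b(v')$ and $w\in W^v\cap W^{v'}$. Then $w$ engages in an upgrade on each of the paths to $v$ and $v'$. These two upgrades leave the same vertex, which can only be the root. So $w\in W^{b(v)}\cap W^{b(v')}$. It follows that, for any two non-root vertices, $W^v$ meets $W^{v'}$ if and only if $W^{b(v)}$ meets $W^{b(v')}$.

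By (i), pairwise intersecting sets from the tree therefore have a common worker. Two vertices with the same $b(v)$ have the same closed neighbourhood in the intersection graph, so an odd hole or antihole contains at most one of them. Applying $b$ would then give an odd hole or antihole among the children of the root, contrary to (i). The nonempty sets of the tree thus form a normal family, and Theorem \ref{thm_main}(a) gives (ii). \qed

\end{document}
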